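# Nonlinear stability of solitons of the generalized Gross–Pitaevskii equation with PT- and non-PT-symmetric potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a bright soliton of the one-dimensional generalized Gross–Pitaevskii (GP) equation with an exponentially localized complex potential is orbitally stable in $H^1$, and locally asymptotically stable, if its linearization has no unstable, internal or resonant modes and its zero eigenvalue is nondegenerate. Neither the soliton nor the gain and loss need be small. We verify the criterion for repulsive solitons in PT-symmetric Scarff-II and $\alpha$-power-law Scarff-II potentials, and in a non-PT-symmetric potential. We also give an explicit double-well potential with broken linear PT-symmetric phase that supports a nonlinearly stable soliton.

**Gain and loss destroy the conservation laws on which the usual stability theory of solitons rests. Stability in complex potentials has therefore been judged from computed spectra and simulations of finite duration. Here it is proved for all times and all small finite-energy perturbations. The mechanism is that radiation crosses the gain region, escapes, and does not return.**

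## I. INTRODUCTION

Exact solitons of the cubic Schrödinger equation with the PT-symmetric Scarff-II potential go back to Musslimani *et al.* [1]. Yan, Chen and Wen [2] added a momentum term and found exact solitons for several further potentials. Their computations indicated stable solitons in PT-symmetric potentials, in a non-PT-symmetric potential, and even in the broken linear PT-symmetric phase. Stabilization by nonlinearity has been found numerically in other settings [3,4]. Bifurcations of linear instabilities were analyzed in Ref. [5], and a recent numerical and variational study is Ref. [6]. Linear stability alone, however, does not exclude nonlinear instability [7].

For real potentials, asymptotic stability can be proved by combining virial estimates [8] with Kato smoothing [9,10]. The closest result to ours is that of Cuccagna and Maeda [10], whose scheme we follow in part. It takes orbital stability as an input, supplied by the conservation of power and energy. That input is missing for complex potentials, and we know of no earlier proof of nonlinear stability for a soliton of the scalar GP equation with a nonreal PT-symmetric potential.

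We obtain orbital and asymptotic stability together. The new step is a virial estimate for the *incoming* radiation alone. It uses the Riccati conservation laws of the integrable equation that holds far from the potential [11]. Such laws were used for local smoothing in Ref. [12].

Section II states the criterion (Theorem 1), and Sec. III proves it. Section IV applies it to potentials of Scarff-II type (Theorem 2). Section V treats the broken phase (Theorem 3), and Sec. VI concludes.

## II. NONLINEAR MODEL WITH COMPLEX POTENTIALS

### A. The nonlinear model

The model of Ref. [2] is
$$i\psi_t=\Big(-\tfrac12\partial_x^2+i\Gamma(x)\partial_x+V+iW-g|\psi|^2\Big)\psi,\qquad g=\pm1 .$$
The substitution $\psi\mapsto\psi\exp(i\int_0^x\Gamma)$ turns it into
$$i\psi_t=-\tfrac12\psi_{xx}+U\psi-g|\psi|^2\psi,\tag{1}$$
with $U=V+iW-\frac12\Gamma^2-\frac i2\Gamma'$. Reference [2] applies this substitution to the linear operator, but it is equally exact for the nonlinear equation.

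For constant $\Gamma$, the term $-\Gamma^2/2$ is removed by a time-dependent phase. Thus **a constant momentum coefficient has no effect on stability**, and the dependence reported in Ref. [2] cannot be a property of the equation on the line. For $\Gamma=\gamma\,{\rm sech}\,x$, the Scarff-II parameters $(V_0,W_0)$ are replaced by $(V_0-\gamma^2/2,\,W_0+\gamma/2)$.

We therefore study Eq. (1). We assume that $U$ is smooth and that $U,U',U''$ decay exponentially. A function is PT-symmetric if $f(-x)=\overline{f(x)}$.

### B. General theory for the stationary problem

Let $\phi(x)e^{i\mu_0t}$ solve Eq. (1), with $\mu_0>0$ and $0\ne\phi\in H^1$. The linearized equation is
$$i\eta_t=L\eta,\qquad L\eta=\big(-\tfrac12\partial_x^2+\mu_0+U-2g|\phi|^2\big)\eta-g\phi^2\bar\eta .$$
On pairs $Z=(F,G)$, standing for $(\eta,\bar\eta)$, it is generated by
$$H=\sigma_3\big(-\tfrac12\partial_x^2+\mu_0\big)+M,\qquad M=\begin{pmatrix}U-2g|\phi|^2&-g\phi^2\\ g\bar\phi^2&-\bar U+2g|\phi|^2\end{pmatrix}.$$
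The spectrum of $H$ is invariant under $\omega\mapsto-\bar\omega$, and also under $\omega\mapsto\bar\omega$ if $U$ and $\phi$ are PT-symmetric. Zero is an eigenvalue, since $L(i\phi)=0$.

For ${\rm Im}\,\omega>0$ put $\kappa_{1,2}=\sqrt{2(\mu_0\mp\omega)}$ with positive real parts, and extend to real $\omega$ by continuity. A **mode** at $\omega$ is a bounded nonzero solution of $HZ=\omega Z$ with
$$F'\pm\kappa_1F\to0,\qquad G'\pm\kappa_2G\to0\qquad(x\to\pm\infty).$$
Modes comprise eigenfunctions, threshold resonances and purely outgoing waves. Our hypotheses are:

- **(H1)** There is no mode with $\omega\neq0$ and ${\rm Im}\,\omega\ge0$.
- **(H2)** Either (a) $U$ and $\phi$ are PT-symmetric, the eigenvalue $0$ has algebraic multiplicity two, and $L\eta=0$ has no nonzero PT-symmetric solution in $H^2$; or (b) the eigenvalue $0$ is algebraically simple.

In case (a), the implicit function theorem in the PT-symmetric class gives a smooth family of solitons $\phi_\mu$ through $\phi$. In case (b) we put $\mu\equiv\mu_0$ and $\phi_\mu=\phi$.

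Let $\Pi_\mu$ be the spectral projection at $0$ of the linearization about $\phi_\mu$, and let $\Pi=\Pi_{\mu_0}$. Its range is spanned by $i\phi_\mu$ and, in case (a), $\partial_\mu\phi_\mu$.

Fix $0<c\le1/16$ so small that $U$, $\phi_\mu$ and the functions defining $\Pi_\mu$ are $O(e^{-6c|x|})$, together with the $x$- and $\mu$-derivatives used below. This is possible because conjugation by a weak exponential weight is a small perturbation of $H$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\eta\|_*=\|e^{-2c|x|}\eta\|$.

**Theorem 1.** *Assume (H1) and (H2). There are $\varepsilon_0,C>0$ with the following property. If $\varepsilon=\|\psi(0)-\phi\|_{H^1}\le\varepsilon_0$, then the solution of Eq. (1) exists for all $t\ge0$ and has the form $\psi=e^{i\theta(t)}(\phi_{\mu(t)}+\eta(t))$, where*
$$\sup_{t\ge0}\big(\|\eta\|_{H^1}+|\mu-\mu_0|\big)+\Big(\int_0^\infty\|\eta\|_*^2\,dt\Big)^{1/2}\le C\varepsilon .$$
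*As $t\to\infty$, $\mu(t)$ converges and $\eta(t)\to0$ uniformly on bounded intervals.*

### C. The linear resolvent

As a reference operator we use $\sigma_3(-\frac12\partial_x^2+\mu_0+\delta(x))$. Its resolvent $\mathcal R(\omega)$ has kernel ${\rm diag}(\mathcal G_{\kappa_1},-\mathcal G_{\kappa_2})$, where
$$\mathcal G_\kappa(x,x')=\frac{e^{-\kappa|x-x'|}-e^{-\kappa(|x|+|x'|)}}{\kappa}+\frac{e^{-\kappa(|x|+|x'|)}}{1+\kappa}.$$
For ${\rm Re}\,\kappa\ge0$,
$$|\mathcal G_\kappa|\lesssim\frac{1+\min(|x|,|x'|)}{1+|\kappa|},\qquad|\partial_x\mathcal G_\kappa|\lesssim1.\tag{2}$$
Let $X$ be the space of continuous $Z$ with $e^{-c|x|}Z\to0$ at infinity, normed by $\sup e^{-c|x|}|Z|$. Put $\mathcal K(\omega)=\mathcal R(\omega)(M-\sigma_3\delta(x))$.

By Eq. (2), $\mathcal K(\omega)$ is compact on $X$, is norm continuous for ${\rm Im}\,\omega\ge0$, and tends to zero as $|\omega|\to\infty$. The reference operator has no modes, so the nonzero elements of $\ker(1+\mathcal K(\omega))$ are exactly the modes of $H$. The Fredholm alternative has two consequences.

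First, under (H1), $(1+\mathcal K(\omega))^{-1}$ is uniformly bounded away from $\omega=0$. Near $0$, the operator $(H-\omega)^{-1}(1-\Pi)$ is analytic on $L^2$. Hence, for compactly supported $h\in L^2$,
$$\|(H-\omega)^{-1}(1-\Pi)h\|_*\lesssim\|\mathcal R(\omega)h\|_X+\|h\|,\qquad{\rm Im}\,\omega\ge0,\tag{3}$$
where real $\omega$ means the continuous boundary value.

Second, let $M$ be changed slightly in the norm $\sup e^{6c|x|}|M|$. The absence of modes outside a small disk about $0$ persists, and so does the total multiplicity inside it. For PT-symmetric solitons, if this multiplicity is two, both eigenvalues equal $0$ by the symmetry $\omega\mapsto-\omega$. Invertibility of $L$ on PT-symmetric functions also persists. Thus **(H1) and (H2a) together form an open condition** among PT-symmetric solitons with the same $\mu_0$.

## III. NONLINEAR STABILITY

This section proves Theorem 1. We compute with $H^2$ solutions; the estimates extend to $H^1$ by continuous dependence on the data. Two large parameters appear, $N$ and $B\geq 1/c$. Constants depend on them only when a subscript says so.

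### A. Modulation

The implicit function theorem determines $\theta$ and $\mu$ by $\Pi_\mu\eta=0$. On an interval $[0,t_1]$ put
$$\delta=\sup\|\eta\|_{H^1},\qquad\delta_0=\sup\|\eta\|,\qquad I^2=\int_0^{t_1}\|\eta\|_*^2\,dt,\qquad\Sigma=\varepsilon+I .$$
We assume that $\delta+\Sigma+\sup|\mu-\mu_0|$ is below a threshold depending on $N$ and $B$, and prove that it is $O(\varepsilon)$. For $t\le1$ we have $\|\eta\|_{H^1}\lesssim\varepsilon$ by the local theory.

The remainder satisfies
$$i\eta_t=-\tfrac12\eta_{xx}+\dot\theta\eta-g|\eta|^2\eta+f,\tag{4}$$
$$f=U\eta-g\big(2|\phi_\mu|^2\eta+\phi_\mu^2\bar\eta+2\phi_\mu|\eta|^2+\bar\phi_\mu\eta^2\big)+(\dot\theta-\mu)\phi_\mu-i\dot\mu\,\partial_\mu\phi_\mu .$$
Differentiate $\Pi_\mu\eta=0$. The linear term drops out, because $\Pi_\mu$ commutes with the linearization. This gives
$$|\dot\theta-\mu|+|\dot\mu|\lesssim\|\eta\|_*^2,\qquad\text{so}\qquad|\mu-\mu_0|\lesssim\Sigma .\tag{5}$$
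Consequently $|f|\lesssim e^{-6c|x|}(|\eta|+\|\eta\|_*)$. The same bound holds for $f_x$ with $|\eta_x|$ added.

### B. Virial, power and energy estimates

The virial estimate here follows Refs. [8,10]. Let $\ell$ be smooth and even, with $\ell=|x|$ for $|x|\ge1$. Put
$$\zeta=e^{-\ell/B},\qquad\Phi=\int_0^x\zeta^2,\qquad w=\zeta\eta .$$
Equation (4) gives
$$\frac d{dt}\int\Phi\,{\rm Im}(\bar\eta\eta_x)=\int\Big(\Phi'|\eta_x|^2-\tfrac14\Phi'''|\eta|^2-\tfrac g2\Phi'|\eta|^4\Big)+{\rm Re}\int\bar f(2\Phi\eta_x+\Phi'\eta).\tag{6}$$
The first two terms equal $\int|w_x|^2+\frac12(\ln\zeta)''|w|^2$, and $(\ln\zeta)''$ is supported in $[-1,1]$. Since $|\Phi|\lesssim|x|$ and $\|\eta_x\|_*\lesssim\|w_x\|+\|\eta\|_*$, the last term is $O(\|\eta\|_*\|w_x\|+\|\eta\|_*^2)$.

Integration by parts on each half-line gives $\int e^{2|x|/B}|w|^4\le2B\int e^{2|x|/B}|w|^3|w_x|$. By the Cauchy–Schwarz inequality,
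$$\int\zeta^2|\eta|^4\lesssim B^2\delta^2\|w_x\|^2 .\tag{7}$$
Therefore, when $B\delta$ is small,
$$\int_0^{t_1}\|w_x\|^2dt\lesssim B\delta_0\delta+I^2 .\tag{8}$$

Only $f$ changes the quantities $\|\eta\|^2$ and $\int(|\eta_x|^2-g|\eta|^4)$. The first yields $\delta_0\lesssim\Sigma$. The second, with Eq. (8) for $B=1/c$, yields $\delta^2\lesssim\Sigma^2+\delta_0\delta$. Hence
$$\delta\lesssim\Sigma .\tag{9}$$

Define
$$\Lambda(\eta)^2=B^{-1}\int\zeta^3\big(|\eta_x|^2+B^{-2}|\eta|^2\big).$$
From $|w(x)|\lesssim\|\eta\|_*+(1+|x|)^{1/2}\|w_x\|$ and Eqs. (8) and (9),
$$\int_0^{t_1}\Lambda^2dt\lesssim\Sigma^2 .\tag{10}$$

It remains to prove $\Sigma\lesssim\varepsilon$. Equation (10) is not enough, since its constant is not small. We gain a small constant by discarding the outgoing waves.

### C. The incoming radiation

Let $D=-i\partial_x$ and $\beta(\xi)=e^{-N\xi-\xi^2}$. The kernel of $\beta(D)$ has modulus $C_Ne^{-x^2/4}$. Put
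$$v=\beta(D)\eta,\qquad\Lambda_+(\eta)^2=B^{-1}\int_B^{2B}\big(|v_x|^2+B^{-2}|v|^2\big).$$
Define $\Lambda_-$ by reflecting $x$.

**Lemma.**
$$\int_0^{t_1}\Lambda_\pm^2\,dt\lesssim\big(N^{-1}+C_NB^{-1/2}+C_{N,B}\Sigma^2\big)\Sigma^2+C_{N,B}\,\varepsilon^2 .\tag{11}$$

*Proof.* By reflection it suffices to treat $\Lambda_+$. Let $\Phi_+$ be $\Phi$ times a smooth step that is $0$ for $x\le0$ and $1$ for $x\ge1$. Put
$$\mathcal J=\int\Phi_+{\rm Im}(\bar vv_x).$$
Write ${\rm d}_0$, ${\rm d}_1$, ${\rm d}_f$ for the derivatives of a functional along $\frac i2\eta_{xx}$, $ig|\eta|^2\eta$ and $-if$. All our functionals are phase invariant, so the term $\dot\theta\eta$ does not contribute. As in Eq. (6),
$${\rm d}_0\mathcal J+{\rm d}_f\mathcal J=\int_1^\infty|(\zeta v)_x|^2+O(C_N\|\eta\|_*^2).\tag{12}$$

*Step 1: an upper bound on $\mathcal J$.* The function $a=(1+\Phi_+)^{1/2}$ is uniformly Lipschitz, and $a^2\lesssim B$. Thus $av=\beta(D)(a\eta)+O_{H^1}(C_N\delta)$. Also $\mathcal J=\langle Dav,av\rangle+O(C_N\delta^2)$, and $\xi\beta(\xi)^2\le1/N$ for all real $\xi$. Hence
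$$\mathcal J\le C\big(B/N+C_NB^{1/2}\big)\delta^2 .\tag{13}$$

*Step 2: a conservation law.* For ${\rm Re}\,z=1$, let $y$ be the small bounded solution of
$$y_x+zy=\eta+g\bar\eta y^2 .$$
It exists by contraction, uniformly in $z$, because $(\partial_x+z)^{-1}$ has kernel $e^{-zx}1_{x>0}$. Split $y=y_1+y_3$ with $y_1=(\partial_x+z)^{-1}\eta$. With $K=e^{-|x|/2}$, the equation and its variation give
$$|y|\lesssim K*|\eta|,\qquad|y_3|\lesssim K*|\eta|^3,\qquad|{\rm d}_fy_3|\lesssim\delta^2K*|f| .\tag{14}$$
Moreover,
$$({\rm d}_0+{\rm d}_1)y=\tfrac i2\big[\eta_x-z\eta+(z^2+2g|\eta|^2)y-g(\bar\eta_x+z\bar\eta)y^2\big],$$
since both sides solve the same linearized Riccati equation. This yields the classical law [11]
$$({\rm d}_0+{\rm d}_1)(\bar\eta y)=\tfrac i2\,\partial_x\big(\bar\eta y_x-\bar\eta_xy-g\bar\eta^2y^2\big).$$
Subtract its quadratic part and integrate against $\Phi_+$:
$${\rm d}_1\!\int\Phi_+\bar\eta y_1+({\rm d}_0+{\rm d}_1)\!\int\Phi_+\bar\eta y_3=\frac i2\int\Big[(\Phi_+''\bar\eta+2\Phi_+'\bar\eta_x)y_3+g\Phi_+'\bar\eta^2y^2\Big].\tag{15}$$

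We have $|\Phi_+'|+|\Phi_+''|\lesssim\zeta^2$, and $\zeta$ varies slowly compared with $K$. Put $q_4=\int\zeta^2|\eta|^4$. By Eq. (14), the right side of Eq. (15) is $O(q_4+\delta q_4^{1/2}\|w_x\|)$. By Eq. (7) this is $O(C_B\delta^2\|w_x\|^2)$, uniformly in $z$.

*Step 3: removing the cubic term.* Let $m(x)$ be the convolution kernel of $D\beta(D)^2$, a Gaussian times a linear function and a phase. Choose a Schwartz function $\gamma(s)$ with $\int\gamma(s)e^{isx}ds=2e^xm(x)$, and take $z=1-is$. Then $\int\gamma(s)(\partial_x+z)^{-1}ds$ has kernel $2m(x)1_{x>0}$, so its self-adjoint part is $D\beta(D)^2$. Hence
$$\mathcal J={\rm Re}\int\gamma(s)\int\Phi_+\bar\eta y_1\,dx\,ds+\mathcal E .$$
The quadratic form $\mathcal E$ consists of commutators with $\Phi_+$, and its kernel is $O(C_N\zeta^2(x)e^{-|x-x'|})$. Therefore $|{\rm d}_1\mathcal E|\le C_Nq_4$.

Put
$$\mathcal C={\rm Re}\int\gamma(s)\int\Phi_+\bar\eta y_3\,dx\,ds .$$
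By Eq. (14), $|\mathcal C|\le C_{N,B}\delta^4$ and $|{\rm d}_f\mathcal C|\le C_{N,B}\delta^2\|\eta\|_*^2$. Equations (7), (12) and (15) now give
$$\frac d{dt}(\mathcal J+\mathcal C)\ge\int_1^\infty|(\zeta v)_x|^2-C_N\|\eta\|_*^2-C_{N,B}\delta^2\big(\|w_x\|^2+\|\eta\|_*^2\big).$$
Integrate in time, using Eqs. (8), (9), (13) and $|\mathcal J(0)|\le C_{N,B}\varepsilon^2$. Finally, as for Eq. (10),
$$\Lambda_+^2\lesssim B^{-1}\int_1^\infty|(\zeta v)_x|^2+C_NB^{-2}\|\eta\|_*^2 .$$
This proves Eq. (11). ∎

### D. Closing the estimate

Let $\chi(x)=\chi_1(x/B)$, where $\chi_1$ is smooth, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\vartheta(t)$ rise smoothly from $0$ at $t=0$ to $1$ at $t=1$. Then $Y=\vartheta\chi\eta$ has zero initial value and solves
$$iY_t=LY+h_++h_-+h_0,\qquad h_\pm=\vartheta\big(\chi'\eta_x+\tfrac12\chi''\eta\big)1_{\pm x>0}.$$
Here $h_0=i\dot\vartheta\chi\eta+\vartheta\chi(i\eta_t-L\eta)$ is supported in $|x|\le2B$. By Eqs. (4), (5), (9) and (10),
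$$\|h_0\|_{L^2_t(L^1\cap L^2)}\le C_B(\varepsilon+\Sigma^2).$$

Set the sources to zero for $t>t_1$ and continue $Y$ by the linear equation. Take the Laplace transform $\int_0^\infty e^{i\omega t}(\cdot)\,dt$, denoted by a hat. By Eqs. (2) and (3), the weighted transform of $(1-\Pi)Y$ extends to the Hardy space of the upper half-plane. The Paley–Wiener and Plancherel theorems therefore allow us to work with real $\omega$. It suffices to estimate the first component, since the second at $\omega$ is, up to sign, the conjugate of the first at $-\omega$. Thus $\kappa=\kappa_1$ lies in $[0,\infty)\cup-i[0,\infty)$.

Let $\hat\eta$ denote the transform of $\vartheta\eta1_{[0,t_1]}$. Then
$$\|\hat h_\pm\|_{L^1}\lesssim\Lambda(\hat\eta),\qquad\|\hat h_\pm\|\lesssim B^{-1/2}\Lambda(\hat\eta).$$
We claim that
$$\|\mathcal R(\omega)\hat h_\pm\|_X\lesssim\Lambda_\pm(\hat\eta)+\big(N^{-1}+C_NB^{-1}\big)\Lambda(\hat\eta).\tag{16}$$

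Consider $h_+$. If $|\kappa|\ge N$, or if we evaluate at $x>B$, the claim follows from Eq. (2) and the weight in $X$. Otherwise,
$$\mathcal R\hat h_+(x)=\mathcal G_\kappa(x,B)\int e^{-\kappa(x'-B)}\hat h_+\,dx'=\frac{\mathcal G_\kappa(x,B)}{\beta(-i\kappa)}\int e^{-\kappa(x'-B)}\beta(D)\hat h_+\,dx' .$$
For these values of $\kappa$ we have $|\beta(-i\kappa)|=|e^{iN\kappa+\kappa^2}|\ge1$.

Now commute $\beta(D)$ with $\chi'1_{x>0}$ and $\chi''1_{x>0}$. The main terms are supported in $[B,2B]$ and contribute $O(\Lambda_+)$. The commutator kernels vanish unless one argument lies in $[B,2B]$, so their Gaussian decay absorbs the factor $|e^{-\kappa(x'-B)}|\le e^{N\max(B-x',0)}$. They contribute at most
$$C_NB^{-2}\int\zeta^2\big(|\hat\eta_x|+B^{-1}|\hat\eta|\big)\lesssim C_NB^{-1}\Lambda(\hat\eta).$$
This proves Eq. (16).

The remaining parts of $\eta$ are small. Indeed, $\|(1-\chi)\eta\|_*\lesssim B^{3/2}e^{-cB/2}\Lambda$, and $\Pi_\mu\eta=0$ gives
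$$\|\Pi\chi\eta\|\lesssim\|(1-\chi)\eta\|_*+\Sigma\|\eta\|_* .$$
Since $\Lambda$ and $\Lambda_\pm$ are Hilbert seminorms, Plancherel's theorem applies to them. Combining Eqs. (3), (10), (11) and (16), we obtain
$$\Sigma\le C_{N,B}\,\varepsilon+C\big(N^{-1/2}+C_NB^{-1/4}+C_{N,B}\Sigma\big)\Sigma .$$
Choose $N$, then $B$, then the threshold of Sec. III A, so that the last term is at most $\Sigma/2$. Then $\Sigma\le2C_{N,B}\varepsilon$. Equations (5) and (9) and a continuity argument give global existence and the bound in Theorem 1.

By Eq. (5), $\dot\mu$ is integrable, so $\mu$ converges. The function $\|\eta\|_*^2$ is integrable and has a bounded derivative, so it tends to zero. Interpolation with the $H^1$ bound gives locally uniform convergence. ∎

## IV. PT- AND NON-PT-SYMMETRIC POTENTIALS OF SCARFF-II TYPE

### A. Nonlinear modes

From now on $g=-1$, $S={\rm sech}\,x$ and $T=\tanh x$. In the usual hydrodynamic construction [2,13], $\phi=\rho\exp(i\int_0^xk)$ with $\rho>0$ is a soliton for
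$$U=\frac{\rho''}{2\rho}-\mu_0-\frac{k^2}2-\rho^2+i\,\frac{(\rho^2k)'}{2\rho^2}.\tag{17}$$
With $\eta=\phi(p+iq)$ and $\Delta=\rho^{-2}\partial_x\rho^2\partial_x$, the linearized equation reads
$$p_t+kp_x=-\tfrac12\Delta q,\qquad q_t+kq_x=\tfrac12\Delta p-2\rho^2p .\tag{18}$$

Take $\rho=AS^\alpha$ and $\mu_0=\alpha^2/2$. The choice $k=-bS^\alpha$ gives the $\alpha$-power-law Scarff-II potential of Ref. [2]:
$$V=-\tfrac12\alpha(\alpha+1)S^2-\big(A^2+\tfrac12b^2\big)S^{2\alpha},\qquad W=W_0S^\alpha T,\qquad W_0=\tfrac32\alpha b .\tag{19}$$
For $\alpha=1$ this is the Scarff-II potential. The choice $k=bST$ gives a non-PT-symmetric potential with the even gain-and-loss distribution
$$W=\tfrac b2S\big[1-2(1+\alpha)T^2\big].\tag{20}$$

**Theorem 2.** *The soliton satisfies (H1) and (H2), and hence is nonlinearly stable, in each of these cases:*

1. *Potential (19), with any $0<\alpha\le1$, any $A>0$, and $|b|<b_0(\alpha,A)$.*
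2. *Potential (19), with $\alpha=1$, any $|W_0|<3/4$, and $0<A<A_0(W_0)$.*
3. *The potential (17) with gain and loss (20), any $0<\alpha\le1$, any $A>0$, and $0<b<b_0(\alpha,A)$.*

*The constants $b_0$ and $A_0$ are positive.*

### B. Solitons of arbitrary amplitude

By openness, case 1 reduces to $b=0$. Put $\mathsf d=\partial_x+\alpha T$. With $u=F+G$ and $v=F-G$, the mode equations are
$$L_+u=\omega v,\qquad L_-v=\omega u,\qquad L_-=\tfrac12\mathsf d^*\mathsf d,\qquad L_+=L_-+2\rho^2 .$$

*The eigenvalue zero.* The operator $L_+$ is positive and invertible, and $\ker L_-$ is spanned by $\rho$. The Jordan chain at $0$ has length exactly two, because $\langle L_+^{-1}\rho,\rho\rangle>0$. The kernel of $L$ is spanned by $i\rho$, which is not PT-symmetric. This proves (H2a).

*Nonreal $\omega$, and real $\omega$ with $0<|\omega|\le\mu_0$.* Put $y=\mathsf dv/(2\omega)$, so that $u=\mathsf d^*y$. We have $\mathsf d\mathsf d^*=2\mu_0+\mathsf h$, where $\mathsf h=-\partial_x^2+\alpha(1-\alpha)S^2\ge0$. Thus
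$$(\mathsf h^2+4\mu_0\mathsf h)y+4\,\mathsf d\rho^2\mathsf d^*y=4(\omega^2-\mu_0^2)y .$$
For $\omega\ne\pm\mu_0$ we have $y\in L^2$, and pairing with $y$ forces $\omega^2>\mu_0^2$, a contradiction. For $\omega=\pm\mu_0$, $y$ is bounded and its derivatives decay exponentially. The pairing is still valid and gives $u=0$, hence $v=0$.

*Real $|\omega|>\mu_0$.* By symmetry let $\omega>\mu_0$. The flux ${\rm Im}(\bar FF'+\bar GG')$ is constant in $x$. For an outgoing wave it is nonnegative at $+\infty$ and nonpositive at $-\infty$, so both outgoing amplitudes vanish.

By Levinson's asymptotic theorem, we may then take $Z$ real with $Z\sim(0,1)e^{-\kappa_2x}$ at $+\infty$. At $-\infty$ it decays at the same rate, and $\kappa_2>\alpha$. The functions $p=u/\rho$ and $q=-v/\rho$ satisfy
$$(\rho^2q')'=2\omega\rho^2p,\qquad(\rho^2p')'=4\rho^4p+2\omega\rho^2q .$$
For large $x$ both are positive and decreasing. These equations preserve that property as $x$ decreases. This contradicts $p\to0$ at $-\infty$, and case 1 follows.

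### C. Scarff-II potential with finite gain and loss

In case 2 we have $|b|<1/2$ and $\mu_0=1/2$. The off-diagonal entries of $M$ are $O(A^2S^2)$. The first diagonal entry is the Scarff-II potential
$$\tfrac12\big[-(\nu_1^2+\nu_1+\nu_2^2)S^2+i\nu_2(2\nu_1+1)ST\big],$$
where $\nu_1^2+\nu_1+\nu_2^2=2+b^2-2A^2$ and $\nu_2(2\nu_1+1)=3b$. Solving,
$$\nu_1=1-\frac{6A^2}{9-4b^2}+O(A^4),\qquad\nu_2=b+O(A^2).$$
The known transmission coefficient [14] gives the Wronskian of the Jost solutions $f_\pm\sim e^{\mp\kappa x}$ at $\pm\infty$:
$$\mathcal W(\kappa)=\frac{2\,\Gamma_{\rm E}(1+\kappa)^2\,\Gamma_{\rm E}(\frac12+\kappa)^2}{\Gamma_{\rm E}(\kappa-\nu_1)\,\Gamma_{\rm E}(1+\nu_1+\kappa)\,\Gamma_{\rm E}(\frac12+\nu_2+\kappa)\,\Gamma_{\rm E}(\frac12-\nu_2+\kappa)},$$
where $\Gamma_{\rm E}$ is Euler's gamma function. At $A=0$, its only zeros with ${\rm Re}\,\kappa\ge0$ are the simple zeros $\kappa=1$ and $\kappa=0$.

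*The zero $\kappa=1$.* It gives $H$ the eigenvalue $0$ with multiplicity two. By Sec. II C, both eigenvalues stay at $0$ for small $A$.

Write $\phi=ASe^{i\varphi}$, where $\varphi=-b\arctan\sinh x$. Then
$$L\eta=\mathsf L\eta+A^2S^2(\eta+e^{2i\varphi}\bar\eta),$$
where $\mathsf L$ does not depend on $A$ and has kernel spanned by $Se^{i\varphi}$. Suppose normalized PT-symmetric solutions of $L\eta=0$ existed along a sequence $A\to0$. A subsequence would converge to a nonzero real multiple of $Se^{i\varphi}$. Multiplying the equation by $Se^{i\varphi}$, integrating and dividing by $A^2$ would give $\int S^4e^{2i\varphi}=0$ in the limit. This is impossible because $|2\varphi|<\pi/2$. Hence (H2a) holds.

*The zero $\kappa=0$.* If (H1) failed along a sequence $A\to0$, the frequencies would accumulate at $\pm\mu_0$. By symmetry we may assume $\kappa_1\to0$. Normalize the modes in $X$.

The second diagonal block of $1+\mathcal K$ is invertible in the limit, so $\|G\|_X=O(A^2)$. By compactness, a subsequence of $F$ converges to a nonzero threshold solution. Its coefficient $c_-$ in $F\sim c_-e^{\kappa_1x}$ at $-\infty$ therefore stays away from zero.

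The coupling term in the equation for $F$ is $O(A^4S^2e^{c|x|})$. Multiplying that equation by $f_+$ and integrating gives $c_-\mathcal W(\kappa_1)=O(A^4)$. But ${\rm Re}\,\kappa_1\ge0$ implies
$$|\mathcal W(\kappa_1)|\gtrsim|\kappa_1+1-\nu_1|\gtrsim A^2 .$$
This contradiction proves case 2.

### D. Non-PT-symmetric potential

In case 3, Secs. II C and IV B leave only the two eigenvalues near $0$ to examine. They are $0$ and $i\lambda$, with $\lambda$ real.

In their spectral subspace choose a real vector $(p_b,q_b)$ that tends to $(p_1,0)$ as $b\to0$, where $\rho p_1=L_+^{-1}\rho$. The generator of Eq. (18) maps it to $\lambda(p_b,q_b)$ plus a multiple of the phase mode $(0,1)$. Integrating the first equation against $\rho^2$ gives
$$\lambda\int\rho^2p_b=-b\int\rho^2ST\,p_b' .$$
We know that $\int\rho^2p_1>0$. The function $y=\rho^2p_1'$ vanishes at $0$ and at $\infty$, and satisfies
$$-(\rho^{-4}y')'+4\rho^{-2}y=2(\rho^{-2})'>0\qquad(x>0).$$
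By the maximum principle, $y>0$ for $x>0$. Since $y$ is odd, $\lambda<0$ for small $b>0$. This gives (H1) and (H2b), and completes the proof of Theorem 2. ∎

## V. STABLE SOLITONS IN THE BROKEN PT-SYMMETRIC PHASE

Let
$$\varrho=S^{1/8}e^{-S^2/8},\qquad\tau=-\varrho'/\varrho=\tfrac18T(1-2S^2).$$
Take $\rho=A\varrho$, $k=bS^2$ and $\mu_0=1/128$ in Eq. (17). This gives the PT-symmetric potential
$$V=\tfrac12(\tau^2-\tau')-\tfrac1{128}-\tfrac12b^2S^4-A^2\varrho^2,\qquad W=-\tfrac b8S^2T(9-2S^2),\tag{21}$$
with the exact soliton $\phi=A\varrho\,e^{ib\tanh x}$.

**Theorem 3.** *There is $b_0>0$ such that, for each $0<|b|\le b_0$ and all sufficiently large $A$:*

1. *The operator $-\frac12\partial_x^2+V+iW$ has a pair of nonreal eigenvalues, whose imaginary parts tend to $\pm b/(2\sqrt2)$ as $A\to\infty$.*
2. *The soliton satisfies (H1) and (H2a), and hence is nonlinearly stable.*

### A. Broken linear PT-symmetric phase

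PT breaking in semiclassical double wells is studied in Ref. [15]; a short argument suffices here. Write the operator as $\mathsf h_A+U_1$, where $\mathsf h_A=-\frac12\partial_x^2-A^2\varrho^2$ and $U_1$ is bounded and independent of $A$. The function $\varrho$ has two nondegenerate maxima $\pm x_0$, where $S^2=1/2$. There $W(x_0)=-b/(2\sqrt2)$.

By the harmonic approximation [16], the two lowest eigenvalues $e_0,e_1$ of $\mathsf h_A$ equal $-A^2\varrho(x_0)^2+O(A)$, and the rest of the spectrum is at distance $\gtrsim A$ from them. Their normalized eigenfunctions $\chi_0$ (even) and $\chi_1$ (odd) therefore concentrate at $\pm x_0$.

Let $j$ be bounded, smooth and odd, with $j'$ compactly supported and $j=\pm1$ near $\pm x_0$. Then
$$\langle(\mathsf h_A-e_0)j\chi_0,j\chi_0\rangle=\tfrac12\|j'\chi_0\|^2\to0 .$$
Hence $e_1-e_0\to0$ and, after a choice of sign, $\|j\chi_0-\chi_1\|\to0$.

The gap ensures that exactly two eigenvalues of $\mathsf h_A+U_1$ lie within a bounded distance of $e_0$. The Schur complement on the span of $\chi_0,\chi_1$ is
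$$e_0+{\rm Re}\,U_1(x_0)+iW(x_0)\sigma_1+o(1).$$
This proves part 1.

### B. Nonlinear modes and stability

The constants in this subsection do not depend on $A\ge1$ or $|b|\le1$. For a real solution of Eq. (18) put
$$u=\varrho p,\qquad P=\varrho p_x,\qquad Q=\varrho q_x,\qquad q_0=\int\varpi q,$$
where $\varpi\in C_c^\infty$ is fixed and has integral one. Define
$$E=\tfrac12\int(P^2+Q^2)+2A^2\int\varrho^2u^2,\qquad J=\int\varrho^2p\,\big[Tq_x-\tfrac18(q-q_0)\big],$$
$$\mathcal D=\int S^2(P^2+Q^2)+A^2\int\varrho^2u^2 .$$
The Poincaré inequality for exponentially decaying weights gives
$$\|\varrho(q-q_0)\|\lesssim\|Q\|,\qquad\|S\varrho(q-q_0)\|\lesssim\|SQ\|,\qquad\|u\|\lesssim\|P\|+\|\varrho u\|.$$
Hence $\mathcal F=C_1E-J\ge0$ for a fixed constant $C_1$.

Put $d=\frac14-2\tau T=\frac14S^2(1+2T^2)$. Integration by parts in Eq. (18) gives
$$\dot E=-\tfrac12\int(k'+2\tau k)(P^2+Q^2)+2A^2\int(k'-4\tau k)\varrho^2u^2,$$
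$$\begin{aligned}\dot J={}&\int\Big[\tfrac14(S^2-d)Q^2+\tfrac14(3S^2+d)P^2+\tfrac12(S^2+d)'uP+A^2\big(S^2+\tfrac14\big)\varrho^2u^2\Big]\\&+\int k\Big[\tfrac18\varrho(q-q_0)P+\big(S^2+d-\tfrac18\big)uQ\Big]+\tfrac18\dot q_0\int\varrho^2p .\end{aligned}$$
We have $S^2-d\ge S^2/4$ and $|(S^2+d)'|\lesssim S^2\lesssim\varrho^2$. So the first integral in $\dot J$ is at least $\mathcal D/16$ for large $A$. The terms containing $k$ are $O(|b|\mathcal D)$. Equation (18) also gives $|\dot q_0|\lesssim A\mathcal D^{1/2}$. Therefore
$$\dot{\mathcal F}\le-\big(\tfrac1{16}-C|b|\big)\mathcal D+CA\,\mathcal D^{1/2}\Big|\int\varrho^2p\Big| .\tag{22}$$
Adding real and imaginary parts extends this to complex solutions.

Now let $Z$ be a mode at $\omega\ne0$. If it is square integrable, then $\dot{\mathcal F}=2\,{\rm Im}\,\omega\,\mathcal F\ge0$, so the right side of Eq. (22) is nonnegative.

The same holds for real $|\omega|\ge\mu_0$. To see this, put $\xi=\sqrt{2(|\omega|-\mu_0)}$ and apply the computation to $e^{-\nu\ell(x)}Ze^{-i(\omega+i\nu\xi)t}$, with $\nu>0$. By the outgoing condition, this function solves the linearized equation up to an error $O(\nu e^{-c'|x|}+\nu^2e^{-\nu|x|})$ for some $c'>0$. The error has the same bound after one $x$-derivative, so it adds $O(\nu)$ to Eq. (22). Since $\dot{\mathcal F}=2\nu\xi\mathcal F\ge0$, the assertion follows as $\nu\to0$.

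For any mode, the first equation in (18) gives
$$|\omega|\Big|\int\varrho^2p\Big|=\Big|\int(\varrho^2k)'p\Big|\lesssim|b|A^{-1}\mathcal D^{1/2}.$$
Thus
$$0\le-\Big[\tfrac1{16}-C|b|\big(1+|\omega|^{-1}\big)\Big]\mathcal D .$$
If $\mathcal D=0$, then $Z$ is the phase mode and $\omega=0$. Hence, for a small $b_0$ independent of $A$ and $|b|\le b_0$, there is no mode with $|\omega|\ge\mu_0/2$ and ${\rm Im}\,\omega\ge0$. For $b=0$ there is no mode at any $\omega\neq0$.

At $b=0$ the eigenvalue $0$ has multiplicity two, by the argument of Sec. IV B. As $b$ varies, no eigenvalue crosses the circle $|\omega|=\mu_0/2$, whose lower half is covered by PT symmetry. Exactly two eigenvalues remain inside, and both are $0$ by the symmetry $\omega\mapsto-\omega$. This proves (H1).

Finally, let $(p,q)$ be a time-independent solution of Eq. (18) with $\eta\in H^2$. Test the two equations with $\varrho^2(q-q_0)$ and $\varrho^2p$. This gives
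$$E=\int k\big[\varrho(q-q_0)P-uQ\big]\le C|b|E .$$
For small $b_0$ it follows that $E=0$. The kernel of $L$ is therefore spanned by $i\phi$, which proves (H2a) and Theorem 3. ∎

## VI. CONCLUSIONS

For the generalized GP equation with localized gain and loss of any size, (H1) and (H2) imply orbital and local asymptotic stability. This turns three phenomena reported numerically in Ref. [2] into theorems about the full nonlinear dynamics: stable Scarff-II solitons, stable solitons without PT symmetry, and stable solitons in the broken linear phase. The last two are proved for potentials different from those of Ref. [2].

Theorem 1 allows either sign of the nonlinearity, but we have verified its hypotheses only in repulsive examples, and the thresholds $b_0$ and $A_0$ are not computed. Solitons with internal modes, harmonic traps and the three-dimensional model are not covered. In particular, the attractive broken-phase Scarff-II examples of Ref. [2] remain open.
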